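# The F-singularities of generic links of determinantal ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pandey and Tarasova proved that the generic link of the ideal of maximal minors of a generic matrix is strongly F-regular. We determine the F-singularities of the generic link for minors of every size, in every positive characteristic. For the $t$-minors of an $m\times n$ matrix with $t\ge2$, the generic link is strongly F-regular, F-pure, F-rational or F-injective exactly when $(m-t)(n-t)$ is at most $1$, $2$, $3$ or $4$, respectively. In each of these ranges, all iterated generic links have the same property. The positive statements follow from a theorem on arbitrary prime ideals, which also shows that every licci ideal in an F-finite regular local ring has a strongly F-regular deformation.

## 1. Introduction

Let $R$ be a regular domain and $I=(f_1,\dots,f_r)$ a prime ideal of height $g\geq1$, with all $f_l\ne0$. Let $U=(u_{il})$ be a $g\times r$ matrix of indeterminates, and put
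$$S=R[U],\qquad a_i=\sum_l u_{il}f_l,\qquad \mathfrak a=(a_1,\dots,a_g),\qquad J=\mathfrak a:IS .$$
The prime ideal $J$ is the *generic link* of $I$. Iterating gives ideals $L_k(I)\subset R_k$, where $L_0(I)=I$ and $L_{k+1}(I)$ is the generic link of $L_k(I)$. We write $A_k=R_k/L_k(I)$.

### Previous results

Pandey and Tarasova [PT, Theorem 6.3] proved that $A_1$ is strongly F-regular when $I$ is the ideal of maximal minors of a generic matrix. They proved the same for graded F-rational complete intersections, strengthening a theorem of Chardin and Ulrich [CU].

Pandey [P] proved that $A_1$ is strongly F-regular for generic height three Gorenstein ideals. For these ideals and for maximal minors, he showed that all $A_k$ are F-pure. He also gave examples, including non-maximal minors, where F-purity or even F-injectivity of $A_1$ fails. Later work proves strong F-regularity for the blowup algebras of the first generic link of maximal minors [PV], and for generic residual intersections of generic height three Gorenstein ideals [BPW].

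For general ideals, Ma, Page, R.G., Taylor and Zhang [MPRTZ] gave a criterion for F-rationality of $A_1$ when $I$ has a reduction with at most $g+1$ generators. In characteristic zero, Niu gave a multiplier ideal criterion for $A_1$ to have rational singularities [N1], and showed that generic linkage preserves Mather–Jacobian singularities [N2]. Kim, Miller and Niu [KMN] computed the log canonical threshold of the first generic link of every generic determinantal ideal.

### New results

**Theorem A.** *Let $K$ be an F-finite field of characteristic $p>0$, let $X$ be an $m\times n$ matrix of indeterminates, and let $I=I_t(X)\subset K[X]$, where $2\le t\le m\le n$. Put $\delta=(m-t)(n-t)$.*

1. *$A_1$ is strongly F-regular if and only if $\delta\le1$.*
2. *$A_1$ is F-pure if and only if $\delta\le2$.*
3. *$A_1$ is F-rational if and only if $\delta\le3$.*
4. *$A_1$ is F-injective if and only if $\delta\le4$.*

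*In each case, if the inequality holds, then every $A_k$ with $k\ge1$ has the property. In cases (3) and (4), if the inequality fails, then no $A_k$ with $k\geq1$ has the property.*

The main theorem of [PT] is the case $\delta=0$, $k=1$. (For $t=1$, all $A_k$ are strongly F-regular by Corollary C below.) For the $2$-minors of a $3\times n$ matrix, Theorem A gives the following behaviour of $A_1$.

| $n$ | strongly F-regular | F-pure | F-rational | F-injective |
|---|---|---|---|---|
| $3$ | yes | yes | yes | yes |
| $4$ | no | yes | yes | yes |
| $5$ | no | no | yes | yes |
| $6$ | no | no | no | yes |
| $\ge7$ | no | no | no | no |

Outside the ranges in (1) and (2), we make no claim about those two properties for an individual $A_k$ with $k\geq2$.

The positive statements come from four conditions on a prime ideal $I$ of height $g$ in an F-finite regular domain of characteristic $p$:

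$$
\begin{array}{lll}
(C_1)& P\,I^{g(p-1)}\not\subset P^{[p]} &\text{for every prime }P\supsetneq I,\\
(C_2)& I^{g(p-1)}\not\subset P^{[p]} &\text{for every prime }P\supseteq I,\\
(C_3)& P\,I^{(g-1)(p-1)}\not\subset P^{[p]} &\text{for every prime }P\supseteq I,\\
(C_4)& I^{(g-1)(p-1)}\not\subset P^{[p]} &\text{for every prime }P\supseteq I.
\end{array}
$$

**Theorem B.** *Let $I$ be a nonzero prime ideal of an F-finite regular domain $R$. Each condition $(C_i)$ passes from $I$ to its generic link. Moreover:*

1. *$(C_1)$ implies that $A_k$ is strongly F-regular for all $k\ge0$.*
2. *$(C_2)$ implies that $A_k$ is F-pure for all $k\ge0$.*
3. *If $R/I$ is Cohen–Macaulay, $(C_3)$ implies that $A_k$ is F-rational for all $k\ge1$.*
4. *If $R/I$ is Cohen–Macaulay, $(C_4)$ implies that $A_k$ is F-injective for all $k\geq1$.*

No grading or term order is needed. For Cohen–Macaulay $R/I$ we also give necessary and sufficient conditions for $A_1$ to be F-rational or F-injective, with no hypothesis on reductions of $I$ (Proposition 3.5).

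A *deformation* of a local ring $A$ is a local ring $D$ with a regular sequence $\mathbf z$ such that $D/(\mathbf z)\cong A$. An ideal is *licci* if it lies in the linkage class of a complete intersection.

**Corollary C.**

1. *In the setting of Theorem B, all $A_k$ are strongly F-regular if $R/I$ is an F-rational local complete intersection. The same holds if $I$ is the ideal of submaximal Pfaffians of a generic alternating matrix of odd size.*
2. *If $I$ is a licci ideal of an F-finite regular local ring $R$, then $R/I$ has a strongly F-regular deformation.*
3. *Let $I=I_t(X)$, $2\le t\le m\le n$, over a field of characteristic zero, and let $k\ge1$. Then $A_k$ has rational singularities if and only if $(m-t)(n-t)\le3$.*

For $k=1$, part (3) can also be deduced from [N1] and the known multiplier ideals of determinantal ideals.

**Sources of the methods.** Applying Fedder's criterion to the linking complete intersection is the idea of [PT]. Looking for a condition that propagates along links follows [N2] and [P]. Our conditions $(C_1)$ and $(C_2)$ are variants of Takagi's F-singularities of pairs in higher codimension [T]. The description of the trace map in Proposition 3.5 is the one used in [MPRTZ]. The sharpness of (1) and (2) in Theorem A needs a different argument, an intersection computation on the blowup of a Segre variety (§5.3).

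## 2. Preliminaries

Except in Corollary C(3), all rings are Noetherian and F-finite of characteristic $p$.

### F-singularities

We use the following standard characterizations for a domain $A$; see [MP] and [MPRTZ, §2].

- $A$ is F-pure if and only if some $A$-linear map $F_*A\to A$ is surjective.
- $A$ is strongly F-regular if and only if no nonzero proper ideal is stable under all $A$-linear maps $F^e_*A\to A$, $e\ge1$.
- If $A$ is Cohen–Macaulay, it is F-injective if and only if the trace $F_*\omega_A\to\omega_A$ is surjective. It is F-rational if and only if no nonzero proper submodule of $\omega_A$ is stable under the trace.

All four properties are local. Each holds for $A$ if and only if it holds for $A[y]$, and if and only if it holds for $A[y,y^{-1}]$.

We also use Fedder's lemma [F]. Let $S$ be regular, let $q=p^e$, and suppose that $\Phi_e$ generates $\operatorname{Hom}_S(F^e_*S,S)$ over $F^e_*S$. Such a generator always exists locally. Then the maps $F^e_*(S/\mathfrak b)\to S/\mathfrak b$ are exactly those induced by $\Phi_e(h\,\cdot)$ with $h\in\mathfrak b^{[q]}:\mathfrak b$. If $\mathfrak b$ is generated by a regular sequence with product $w$, they are generated by $\Phi_e(w^{q-1}\,\cdot)$.

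### Frobenius roots

For an ideal $\mathfrak b$ of a regular ring $R$, let $\mathfrak b^{[1/p]}$ be the smallest ideal $\mathfrak c$ with $\mathfrak b\subset\mathfrak c^{[p]}$; see [BMS, §2]. It equals $\sum_\varphi\varphi(F_*\mathfrak b)$, summed over $\varphi\in\operatorname{Hom}_R(F_*R,R)$, and it commutes with localization and with sums of ideals. Locally $R$ has a basis $\{e_\lambda\}$ over $R^p$. If $h=\sum c_\lambda^pe_\lambda$, then $(h)^{[1/p]}$ is generated by the $c_\lambda$. This gives the following rules.

- **(R1)** $(\mathfrak c^{[p]}\mathfrak b)^{[1/p]}=\mathfrak c\,\mathfrak b^{[1/p]}$.
- **(R2)** If $S=R[y_1,\dots,y_s]$, then $(\mathfrak bS)^{[1/p]}=\mathfrak b^{[1/p]}S$.
- **(R3)** Let $h\in S$ be homogeneous in the $y_i$, and let $c\in R$ be the coefficient in $h$ of a monomial $y^\alpha$ with all exponents less than $p$. Then $(cR)^{[1/p]}\subset(hS)^{[1/p]}$.
- **(R4)** For $\mathfrak m=(x_1,\dots,x_N)\subset K[x_1,\dots,x_N]$, we have $(\mathfrak m^d)^{[1/p]}\subset\mathfrak m^3$ whenever $d>2p+N(p-1)$.

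For (R2) and (R3), use the basis $\{e_\lambda y^\alpha:0\le\alpha_i<p\}$. In (R3), any other monomial whose exponent is congruent to $\alpha$ modulo $p$ has larger degree, so it does not occur in $h$. For (R4), write a monomial as $\mu^p\nu$ with $\deg\nu\le N(p-1)$.

### Generic links

We use the following facts [PS], [HU1, Propositions 2.4 and 2.6], [HU2, Proposition 2.11].

- **(G1)** The $a_i$ form a regular sequence, $J$ is prime of height $g$, $\mathfrak a=IS\cap J$, and $\mathfrak a:J=IS$.
- **(G2)** If $R/I$ is Cohen–Macaulay, so is $S/J$.
- **(G3)** Up to adjoining variables, $(R_k,L_k(I))$ does not depend on the generating sets used. Its formation commutes with polynomial extension of $R$ and with localization at elements outside $I$.

After inverting $f_l$, one can solve $a_i=0$ for $u_{il}$. Hence $(S/J)_{f_l}=(S/\mathfrak a)_{f_l}$ is a polynomial ring over $R_{f_l}$. In particular $J\cap R=0$, and $S/J$ is regular at every prime not containing $I$.

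## 3. Proof of Theorem B

For $0\le j\le g$ and an ideal $\mathfrak b\subset R$, put
$$T_{I,j}(\mathfrak b)=\big(I^{j(p-1)}\mathfrak b\big)^{[1/p]}.$$
Condition $(C_i)$ at a prime $P$ says that
$$T_{I,j}(P^\eta)\not\subset P,$$
where $(\eta,j)=(1,g),(0,g),(1,g-1),(0,g-1)$ for $i=1,2,3,4$, and $P^0=R$. This can be tested in $R_P$.

Since $IR_I$ has $g$ generators, the pigeonhole principle gives $I^{g(p-1)+1}R_I\subset I^{[p]}R_I$. As $I$ is prime, it follows that
$$T_{I,g}(I)\subset I,\qquad\text{equivalently}\qquad I^{g(p-1)}\subset I^{[p]}:I. \tag{3.1}$$

**Lemma 3.1.** *For every ideal $\mathfrak b\subset R$ and $0\le j\le g$,*
$$\big((a_1\cdots a_j)^{p-1}\mathfrak bS\big)^{[1/p]}=T_{I,j}(\mathfrak b)S.$$

*Proof.* The inclusion $\subset$ follows from $a_i\in IS$ and (R2). For the other inclusion, expand
$$(a_1\cdots a_j)^{p-1}=\sum_\alpha\frac{((p-1)!)^j}{\prod_{i,l}\alpha_{il}!}\;u^\alpha\prod_{i,l}f_l^{\alpha_{il}} .$$
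Here $\alpha$ runs over the $j\times r$ matrices of nonnegative integers with all row sums $p-1$. Every exponent $\alpha_{il}$ is less than $p$, and every numerical coefficient is nonzero modulo $p$. Every product of $j(p-1)$ of the $f_l$ occurs, since its factors can be split into $j$ groups of size $p-1$. Now apply (R3) to $b(a_1\cdots a_j)^{p-1}$ for each $b\in\mathfrak b$. ∎

We work with $p-1$ rather than $p^e-1$ precisely so that no multinomial coefficient vanishes.

**Lemma 3.2.**

*(a) If $(R/I)_P$ is regular, then $(C_2)$, $(C_3)$ and $(C_4)$ hold at $P$. So does $(C_1)$ if $P\neq I$.*

*(b) Each $(C_i)$ is preserved by localization and by polynomial extension of $R$.*

*Proof.* (a) Choose a regular system of parameters $z_1,\dots,z_d$ of $R_P$ with $IR_P=(z_1,\dots,z_g)$. If $\eta=0$, use $(z_1\cdots z_j)^{p-1}\notin P^{[p]}R_P$. If $\eta=1$, then $d>j$, and we use $z_{j+1}(z_1\cdots z_j)^{p-1}$.

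(b) Localization is clear. Let $Q\supset IR[y]$ be prime, with $Q\neq IR[y]$ if $i=1$, and put $P=Q\cap R$. If $P=I$, then $(R/I)[y]$ is regular at $Q$, and (a) applies. Otherwise $(C_i)$ holds at $P$, and by (R2)
$$T_{IR[y],j}(Q^\eta)\supset T_{I,j}(P^\eta)R[y].$$
The right side is not contained in $Q$. ∎

**Proposition 3.3.** *If $I$ satisfies $(C_i)$, then so does $J$.*

*Proof.* Let $Q\supset J$ be prime, with $Q\ne J$ if $i=1$. Put $P=Q\cap R$.

If $P\not\supset I$, then $S/J$ is regular at $Q$, and Lemma 3.2(a) applies.

Suppose that $P\supset I$ and that $(C_i)$ holds at $P$. Since $a_1,\dots,a_j\in J$, Lemma 3.1 gives
$$T_{J,j}(Q^\eta)\supset\big((a_1\cdots a_j)^{p-1}P^\eta S\big)^{[1/p]}=T_{I,j}(P^\eta)S,$$
and this ideal is not contained in $Q$.

The only remaining case is $i=1$ and $P=I$. Localize $R$ at $I$, and renumber so that $f_1,\dots,f_g$ is a regular system of parameters. For $l>g$ write $f_l=\sum_{s\le g}c_{ls}f_s$. For $1\le h,s\le g$ put
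$$v_{hs}=u_{hs}+\sum_{l>g}c_{ls}u_{hl}.$$
The $v_{hs}$ and the $u_{hl}$ with $l>g$ are polynomial variables for $S$ over $R$, and $a_h=\sum_{s\le g}v_{hs}f_s$. By Cramer's rule, $\det(v)\in J$. Following [PT, Lemma 5.5], consider
$$G=a_1\cdots a_{g-1}\det(v)\in J^g .$$

We compute the coefficient in $G^{p-1}$ of the monomial
$$\mu=\Big(\prod_{h=1}^gv_{hh}\prod_{h=1}^{g-1}v_{h,h+1}\Big)^{p-1}.$$
Setting all variables not in $\mu$ equal to zero turns $G$ into
$$\prod_{h=1}^gv_{hh}\prod_{h=1}^{g-1}(v_{hh}f_h+v_{h,h+1}f_{h+1}).$$
So the coefficient is $(f_2\cdots f_g)^{p-1}$. Since $f_1\in Q$ and $G$ is homogeneous in the $v_{hs}$, rule (R3) gives
$$T_{J,g}(Q)\supset(f_1G^{p-1}S)^{[1/p]}\supset\big(f_1(f_2\cdots f_g)^{p-1}R\big)^{[1/p]}=R .$$
The last equality holds because $f_1(f_2\cdots f_g)^{p-1}\notin I^{[p]}$. Thus $T_{J,g}(Q)\not\subset Q$. ∎

**Lemma 3.4.** *Let $\mathfrak b$ be a nonzero proper ideal with $T_{I,j}(\mathfrak b)\subset\mathfrak b$, and let $P$ be a minimal prime of $\mathfrak b$. Then $T_{I,j}(P)\subset P$ and $P\supset I$.*

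*Proof.* Localize at $P$, and let $e\geq1$ be least with $P^e\subset\mathfrak b$. If $T_{I,j}(P)=R$, then by (R1)
$$\mathfrak b\supset T_{I,j}(P^e)\supset T_{I,j}\big((P^{e-1})^{[p]}P\big)=P^{e-1},$$
a contradiction. Hence $PI^{j(p-1)}\subset P^{[p]}$. Since $P\ne0$, Nakayama's lemma gives $P\not\subset P^{[p]}$. So $I$ is not the unit ideal of $R_P$. ∎

**Proposition 3.5.** *Suppose that $R/I$ is Cohen–Macaulay, and write $T=T_{I,g}$.*

*(a) $S/J$ is F-injective if and only if $T(I)=I$.*

*(b) $S/J$ is F-rational if and only if there is no ideal $0\ne\mathfrak b\subsetneq I$ with $T(\mathfrak b)\subset\mathfrak b$.*

*Proof.* The ring $S/J$ is a Cohen–Macaulay domain with canonical module
$$\operatorname{Hom}(S/J,S/\mathfrak a)=IS/\mathfrak a.$$
Its trace map is the restriction of the trace map of $S/\mathfrak a$ [MPRTZ, §2]. By Fedder's lemma it is locally induced by $\Phi_1(w^{p-1}\,\cdot)$, where $w=a_1\cdots a_g$. So for an ideal $\mathfrak a\subset\mathfrak n\subset IS$, the trace maps $\mathfrak n/\mathfrak a$ onto $\kappa(\mathfrak n)/\mathfrak a$, where
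$$\kappa(\mathfrak n)=(w^{p-1}\mathfrak n)^{[1/p]}+\mathfrak a .$$
Since $w^{p-1}\mathfrak a\subset\mathfrak a^{[p]}$, Lemma 3.1 gives
$$\kappa(\mathfrak bS+\mathfrak a)=T(\mathfrak b)S+\mathfrak a\qquad\text{for }\mathfrak b\subset I. \tag{3.2}$$
The ideal $\mathfrak b$ is recovered from $\mathfrak bS+\mathfrak a$ by setting $U=0$. This proves (a). It also shows that an ideal $\mathfrak b$ as in (b) gives a nonzero proper trace-stable submodule of $IS/\mathfrak a$.

Conversely, let $\mathfrak n/\mathfrak a$ be a nonzero proper trace-stable submodule. It is torsion-free over $S/J$, and $(S/J)_{f_1}$ is regular, hence F-rational. Therefore $\mathfrak n_{f_1}=(IS)_{f_1}=S_{f_1}$, so $\mathfrak b=\mathfrak n\cap R$ contains a power of $f_1$. We have $\mathfrak b\subsetneq I$ because $\mathfrak n\subsetneq IS$. Finally, (3.2) gives $T(\mathfrak b)\subset\kappa(\mathfrak n)\cap R\subset\mathfrak b$. ∎

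**Proof of Theorem B.** By Proposition 3.3 and (G2), it suffices to prove (1) and (2) for $k=0$, and (3) and (4) for $k=1$. Write $T=T_{I,g}$ and $T'=T_{I,g-1}$.

(1) Suppose that $\mathfrak b/I$ is a nonzero proper ideal stable under all maps $F_*(R/I)\to R/I$. By (3.1), for $h\in I^{g(p-1)}$ and $\varphi\in\operatorname{Hom}_R(F_*R,R)$, the map $\varphi(h\,\cdot)$ induces such a map. Hence $T(\mathfrak b)\subset\mathfrak b$. By Lemma 3.4, $(C_1)$ fails at a minimal prime of $\mathfrak b$, and this prime strictly contains $I$.

(2) By (3.1) and $(C_2)$, we have $I^{[p]}:I\not\subset P^{[p]}$ for all primes $P\supset I$. This is Fedder's criterion for F-purity.

For (3) and (4), rule (R1) and the inclusion $I^{[p]}\subset I^p$ give, for every ideal $\mathfrak c$,
$$I\,T'(\mathfrak c)=\big(I^{[p]}I^{(g-1)(p-1)}\mathfrak c\big)^{[1/p]}\subset T(I\mathfrak c). \tag{3.3}$$

(3) Let $0\ne\mathfrak b\subset I$ satisfy $T(\mathfrak b)\subset\mathfrak b$, and put $\mathfrak c=\mathfrak b:I$. Then $\mathfrak c\neq0$, and (3.3) gives $T'(\mathfrak c)\subset\mathfrak c$. By Lemma 3.4 and $(C_3)$ we get $\mathfrak c=R$, so $\mathfrak b=I$. Apply Proposition 3.5(b).

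(4) The ideal $T'(R)$ contains a power of $I$, so $(C_4)$ says that $T'(R)=R$. Then (3.1) and (3.3) give $T(I)=I$. Apply Proposition 3.5(a). ∎

## 4. Determinantal ideals: the positive statements

Let $R=K[X]$ and $I=I_t(X)$, and let $\mathfrak m$ be the ideal generated by the entries of $X$. The ideal $I$ is prime of height $g=(m-t+1)(n-t+1)$, and $R/I$ is Cohen–Macaulay [BV]. For $t\geq2$, row and column operations give an isomorphism
$$K[X][x_{11}^{-1}]\cong K[X'][y_1,\dots,y_{m+n-1}][y_1^{-1}] \tag{4.1}$$
that identifies the extensions of $I_t(X)$ and $I_{t-1}(X')$. Here $X'$ is a generic $(m-1)\times(n-1)$ matrix [BV, Proposition 2.4]. Passing from $(m,n,t)$ to $(m-1,n-1,t-1)$ changes neither $g$ nor $\delta$.

For a set $\sigma$ of rows, let $M_\sigma$ be the ideal generated by the $|\sigma|$-minors with row set $\sigma$, and let $M_\emptyset=R$. We need a relation of the classical straightening type (compare [BV, §10]) that holds in every characteristic.

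**Lemma 4.1.** *If $\sigma\subset\tau$ and $\rho\subset\tau\setminus\sigma$, then $M_\sigma M_\tau\subset M_{\sigma\cup\rho}M_{\tau\setminus\rho}$.*

*Proof.* Let $C$ and $D$ be sets of columns with $|C|=|\sigma|$ and $|D|=|\tau|$. Consider the square matrix
$$\begin{pmatrix}X_{\sigma,C}&X_{\sigma,D}\\ X_{\rho,C}&X_{\rho,D}\\ 0&X_{\tau\setminus\rho,D}\end{pmatrix}.$$
Since $\sigma\subset\tau\setminus\rho$, we can clear the block $X_{\sigma,D}$ by subtracting rows of the last block row. So the determinant is $\pm\det X_{\sigma,C}\det X_{\tau,D}$. Laplace expansion of the original matrix along its first two block rows shows that the determinant lies in $M_{\sigma\cup\rho}M_{\tau\setminus\rho}$. ∎

**Proposition 4.2.** *If $1\le i\le4$ and $\delta\le i$, then $I_t(X)$ satisfies $(C_i)$.*

*Proof.* We use induction on $t$. For $t=1$ the ring $R/I$ is a field, and Lemma 3.2(a) applies. Let $t\geq2$. A prime $P\ne\mathfrak m$ misses some variable, which by symmetry we may take to be $x_{11}$. At such primes the condition follows from (4.1), induction and Lemma 3.2(b). It remains to treat $P=\mathfrak m$.

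Define the following minors, with $\alpha_0=\beta_0=1$:

- $\alpha_j$ uses the first $j$ rows and the last $j$ columns, for $1\le j<m$;
- $\beta_j$ uses the last $j$ rows and the first $j$ columns, for $1\le j<m$;
- $\gamma_l$ uses all rows and the columns $l,\dots,l+m-1$, for $1\le l\le n-m+1$.

Let $\Theta$ be the product of all these minors. This polynomial is a standard source of Frobenius splittings; see for example [Se]. The main diagonals of its factors partition the entries of $X$. So for a diagonal term order, the initial term of $\Theta$ is the product of all the variables. Hence $\Theta^{p-1}\notin\mathfrak m^{[p]}$.

Therefore $(C_i)$ holds at $\mathfrak m$ as soon as $\Theta$ lies in the $i$-th ideal of the chain
$$\mathfrak mI^g\subset I^g\subset\mathfrak mI^{g-1}\subset I^{g-1}.$$
We check this in the three cases with $\delta\le4$.

*Case $m=t$.* Here $\delta=0$ and $g=n-m+1$. The divisor $\alpha_1\gamma_1\cdots\gamma_g$ of $\Theta$ lies in $\mathfrak mI^g$.

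*Case $m=t+1$.* Here $n=t+\delta$ and $g=2\delta+2$, and there are $\delta$ minors $\gamma_l$, each of size $t+1$. By Lemma 4.1 with $|\rho|=1$, the product of any $(t-1)$-minor with any $\gamma_l$ lies in $I^2$. By the same lemma, $\alpha_{t-2}\gamma_l\in I_{t-1}(X)\,I$, and so $\alpha_{t-2}\gamma_l\gamma_{l'}\in I^3$. Also $\gamma_l\in\mathfrak mI$ by Laplace expansion. We obtain the following divisors of $\Theta$.

| $\delta$ | $g$ | divisor of $\Theta$ | lies in |
|---|---|---|---|
| 1 | 4 | $\alpha_t\beta_t(\alpha_{t-1}\gamma_1)\,\beta_{t-1}$ | $\mathfrak mI^4$ |
| 2 | 6 | $\alpha_t\beta_t(\alpha_{t-1}\gamma_1)(\beta_{t-1}\gamma_2)$ | $I^6$ |
| 3 | 8 | $\alpha_t\beta_t(\alpha_{t-1}\gamma_1)(\beta_{t-1}\gamma_2)\,\gamma_3$ | $\mathfrak mI^7$ |
| 4 | 10 | $\alpha_t\beta_t(\alpha_{t-1}\gamma_1)(\beta_{t-1}\gamma_2)(\alpha_{t-2}\gamma_3\gamma_4)$ | $I^9$ |

*Case $m=n=t+2$.* Here $\delta=4$ and $g=9$. Consider the divisor
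$$\alpha_t\beta_t(\alpha_{t-1}\alpha_{t+1})(\beta_{t-1}\beta_{t+1})(\alpha_{t-2}\gamma_1)$$
of $\Theta$. Each bracket is a product of two minors with nested row sets whose sizes add up to $2t$. By Lemma 4.1 each bracket lies in $I^2$. Hence $\Theta\in I^8$. ∎

Proposition 4.2 and Theorem B prove all the positive statements of Theorem A.

## 5. Determinantal ideals: the negative statements

### 5.1. Reduction to $t=2$

Let $A_k'$ be the ring defined by the $k$-th generic link of $I_{t-1}(X')$. By (4.1) and (G3), the rings $A_k[x_{11}^{-1}]$ and $A_k'[y_1,\dots,y_{m+n-1}][y_1^{-1}]$ become isomorphic after adjoining variables. So if $A_k$ has one of the four properties, then so does $A_k'$.

Since $\delta$ is unchanged, we may assume from now on that $t=2$. Put $N=mn$. Then
$$g=(m-1)(n-1),\qquad 2g-N=\delta-2. \tag{5.1}$$
The ideal $I$ defines the Segre variety $\Sigma=\mathbb P^{m-1}\times\mathbb P^{n-1}\subset\mathbb P^{N-1}$.

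### 5.2. Failure of F-rationality and F-injectivity

Write $L_k=L_k(I)$. The following degree argument is in the spirit of [HU2, §5].

**Lemma 5.1.** *Let $\delta\geq4$. For suitable choices of generators, $L_k\subset\mathfrak m^2R_k$ and $L_k\not\subset\mathfrak m^3R_k$ for all $k\ge0$.*

*Proof.* We construct a $\mathbb Z$-grading of $R_k$ with the following properties. The entries of $X$ have degree $1$, and all other variables have degree at most $0$. The ideal $L_k$ is homogeneous. Both $L_k$ and
$$\Omega_k=\operatorname{Ext}^g_{R_k}(R_k/L_k,R_k)(-2g)$$
are generated by homogeneous elements of degree at least $2$.

For $k=0$, the module $\omega_{R/I}=\bigoplus_dH^0(\Sigma,\mathcal O(d-m,d-n))$ lives in positive degrees. By (5.1), $\Omega_0=\omega_{R/I}(-(\delta-2))$. So the properties hold.

Given the grading on $R_k$, choose homogeneous generators $f_l$ of $L_k$ of degree at least $2$, and set $\deg u_{il}=2-\deg f_l$. Each $a_i$ then has degree $2$. For a homogeneous ideal $\mathfrak b\supset\mathfrak a$ of $S=R_{k+1}$, there is a graded isomorphism $(\mathfrak a:\mathfrak b)/\mathfrak a\cong\operatorname{Ext}_S^g(S/\mathfrak b,S)(-2g)$. Taking $\mathfrak b=L_kS$ and $\mathfrak b=L_{k+1}$ gives
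$$L_{k+1}/\mathfrak a\cong\Omega_k\otimes_{R_k}S,\qquad\Omega_{k+1}\cong L_kS/\mathfrak a .$$
So the properties hold for $k+1$.

In this grading, a monomial of degree at least $2$ lies in $\mathfrak m^2R_k$. This proves the first assertion. The second follows by induction, since $a_1=\sum_lu_{1l}f_l$ lies in $\mathfrak m^3R_{k+1}$ only if every $f_l$ lies in $\mathfrak m^3R_k$. ∎

Let $\delta\ge4$ and $k\ge0$, and put $T=T_{L_k,g}$. By Lemma 5.1, (R2), (R4) and (5.1),
$$T(\mathfrak m^dR_k)\subset\big(\mathfrak m^{2g(p-1)+d}\big)^{[1/p]}R_k\subset\mathfrak m^3R_k\qquad\text{whenever }(\delta-2)(p-1)+d>2p .$$

The inequality holds for $d=3$. Together with (3.1), this shows that $\mathfrak b=L_k\cap\mathfrak m^3R_k$ satisfies $T(\mathfrak b)\subset\mathfrak b$. Since $0\neq\mathfrak b\subsetneq L_k$, Proposition 3.5(b) shows that $A_{k+1}$ is not F-rational.

If $\delta\geq5$, the inequality also holds for $d=2$. Then $T(L_k)\subset\mathfrak m^3R_k$, so $T(L_k)\neq L_k$. By Proposition 3.5(a), $A_{k+1}$ is not F-injective.

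### 5.3. Failure of strong F-regularity and F-purity

Assume $\delta\ge2$, so that $m\ge3$ and $n\ge4$. Let $f_1,\dots,f_r$ be the $2$-minors of $X$, and let $A=A_1=S/J$. Grade $A$ by $\deg x_{ij}=1$ and $\deg u_{il}=0$.

We now have to control all maps $F^e_*A\to A$, including those that do not come from $S/\mathfrak a$. We do this through the $\mathbb Z$-graded ring
$$\Gamma=\bigcap_lA_{f_l}=H^0\big(\operatorname{Spec}(S/\mathfrak a)\setminus V(I),\ \mathcal O\big).$$

**Proposition 5.2.** *The ring $\Gamma$ has no nonzero homogeneous element of negative degree.*

*Proof.* The formation of $\Gamma$ commutes with field extension, so assume that $K$ is algebraically closed.

*Step 1: a smooth model.* Let $\pi:B\to\mathbb P^{N-1}$ be the blowup along $\Sigma$. Let $E$ be the exceptional divisor, $H$ the pullback of the hyperplane class, and $L=2H-E$. The minors $f_l$ give sections $\tilde f_l$ that generate $\mathcal O_B(L)$. Define
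$$Y=\Big\{(b,u)\in B\times\mathbb A^{gr}:\ \sum_lu_{il}\tilde f_l(b)=0\ \text{ for }1\le i\le g\Big\}.$$
Because the $\tilde f_l$ have no common zero, $Y$ is a vector bundle of rank $g(r-1)$ over $B$. For a subvariety $Z\subset B$, write $Y_Z$ for its preimage in $Y$. Then $Y$ is smooth and irreducible, and $Y_E$ is a prime divisor.

The scheme $\operatorname{Spec}(S/\mathfrak a)\setminus V(I)$ is the $\mathbb G_m$-bundle over $Y\setminus Y_E$ pulled back from $\mathbb A^N\setminus\{0\}\to\mathbb P^{N-1}$. Hence
$$\Gamma_{-d}=H^0\big(Y\setminus Y_E,\mathcal O(-dH)\big).$$
Suppose that $d>0$ and that this space has a nonzero element. Let $\nu\geq0$ be least such that the element extends to a section $s$ of $\mathcal O_Y(\nu E-dH)$.

*Step 2: $\nu>0$.* Suppose that $\nu=0$, and choose $(x,u)\in Y\setminus Y_E$ with $s(x,u)\ne0$. The $g$ quadrics $\sum_lu_{il}f_l$ vanish at $x$, and $g<N-1$. So their common zero set in $\mathbb P^{N-1}$ contains an irreducible projective curve through $x$. Let $C$ be its strict transform in $B$. Then $C\times\{u\}\subset Y$, and $s$ restricts to a nonzero section of $\mathcal O_C(-dH)$. This is impossible, since $H\cdot C>0$.

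Thus $\nu>0$, and by minimality $s$ does not vanish identically on $Y_E$. The planes contained in the fibres $\{\mathrm{pt}\}\times\mathbb P^{n-1}$ cover $\Sigma$. So we can choose such a plane $\Pi$ for which $s$ does not vanish identically on $Y_W$, where $W=\pi^{-1}(\Pi)\subset E$.

*Step 3: intersection numbers on $W$.* The normal bundle of $\Sigma$ is $\mathcal N=T_{\mathbb P^{m-1}}\boxtimes T_{\mathbb P^{n-1}}$. Indeed, the normal space at $[v\otimes w]$ is
$$\operatorname{Hom}\big(Kv\otimes Kw,\ (K^m/Kv)\otimes(K^n/Kw)\big).$$
Put $\mathcal F=\mathcal N^\vee(2)|_\Pi=(\Omega^1_{\mathbb P^{n-1}}(2)|_\Pi)^{\oplus(m-1)}$, a bundle of rank $g$. Then $W=\operatorname{Proj}\operatorname{Sym}\mathcal F$ is smooth of dimension $g+1$, and its tautological line bundle $\mathcal O(1)$ is $L|_W$. The Euler sequence gives
$$0\to\mathcal F\to\mathcal O_\Pi(1)^{\oplus n(m-1)}\to\mathcal O_\Pi(2)^{\oplus(m-1)}\to0 .$$
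Regard the Chern classes $c_1,c_2$ of $\mathcal F$ as integers. Additivity of the Chern character gives
$$c_1=(m-1)(n-2),\qquad c_1^2-2c_2=(m-1)(n-4).$$
By the projective bundle formula, on $W$ we have $H\cdot L^g=c_1$ and $L^{g+1}=c_1^2-c_2$. Since $E=2H-L$, $m\ge3$ and $n\geq4$, we obtain on $W$
$$H\cdot L^g=c_1\geq4,\qquad E\cdot L^g=-\tfrac12\big(c_1(c_1-4)+(m-1)(n-4)\big)\le0 . \tag{5.2}$$

*Step 4: the contradiction.* The variety $Y_W$ is a vector bundle over $W$, so it is integral of dimension $(g+1)+g(r-1)=gr+1$. Each fibre of $Y_W\to\mathbb A^{gr}$ is the zero scheme of $g$ sections of $L|_W$. It is nonempty because $H\cdot L^g\ne0$.

Hence the generic fibre $C$ is an integral projective curve over $K(U)$. It is cut out in $W_{K(U)}$ by $g$ sections of $L$ and has the expected dimension, so its class is $L^g$. It contains the generic point of $Y_W$, so $s|_C\neq0$. A line bundle with a nonzero section on an integral projective curve has nonnegative degree. But by (5.2) this degree is
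$$(\nu E-dH)\cdot L^g\le-dc_1<0 . \qquad\blacksquare$$

We now finish the proof of Theorem A. Let $q=p^e$ with $e\geq1$, and choose a nonzero $K$-linear map $\lambda:F^e_*K\to K$. Write $z$ for the list of all variables of $S$. The standard generator $\Phi_e$ of $\operatorname{Hom}_S(F^e_*S,S)$ sends $cz^\alpha$ to $\lambda(c)z^{(\alpha-(q-1)\mathbf 1)/q}$ when the exponents are integers, and to $0$ otherwise.

By Fedder's lemma, $\kappa_e=\Phi_e((a_1\cdots a_g)^{q-1}\,\cdot)$ generates the maps $F^e_*(S/\mathfrak a)\to S/\mathfrak a$. It therefore induces a generator for each ring $A_{f_l}=(S/\mathfrak a)_{f_l}$, and for $\operatorname{Frac}A$. By (5.1), $\kappa_e$ sends a homogeneous element of degree $d$ either to zero or to an element of degree
$$\frac{d+2g(q-1)-N(q-1)}q=\frac{d+(\delta-2)(q-1)}q. \tag{5.3}$$
The same holds on $A_{f_l}$, since $\kappa_e(h/f_l^{qj})=\kappa_e(h)/f_l^{j}$.

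Let $\varphi:F^e_*A\to A$ be any $A$-linear map. There is a unique $\psi\in\operatorname{Frac}A$ with $\varphi=\kappa_e(\psi\,\cdot)$. Since $\kappa_e$ is a generator over each $A_{f_l}$, we have $\psi\in\Gamma$. By Proposition 5.2, all homogeneous components of $\psi$ have nonnegative degree. So if $h\in A$ is homogeneous of degree $d$, every component of $\varphi(h)$ has degree at least (5.3).

Since $\delta\ge2$, the number (5.3) is positive for $d>0$. Hence the nonzero proper ideal $A_{>0}=\mathfrak mA$ is stable under every $\varphi$, and $A$ is not strongly F-regular.

If $\delta\ge3$, the number (5.3) is positive for all $d\ge0$. Then $\varphi(F_*^eA)\subset\mathfrak mA$ for every $\varphi$, and $A$ is not F-pure. This completes the proof of Theorem A. ∎

## 6. Proof of Corollary C

**(1)** By Theorem B it suffices to check $(C_1)$.

An F-rational local complete intersection $R/I$ is Gorenstein, hence strongly F-regular. Suppose that $(C_1)$ fails at $P\supsetneq I$. Localize at $P$, and let $w$ be the product of a regular sequence generating $I$. Then $w^{p-1}P\subset P^{[p]}$, and by iteration $w^{q-1}P\subset P^{[q]}$ for all $q=p^e$. By Fedder's lemma, the nonzero proper ideal $P/I$ is stable under all maps $F^e_*(R/I)\to R/I$. This contradicts strong F-regularity.

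Now let $I$ be generated by the $2d$-Pfaffians of a generic alternating matrix of size $2d+1$, so that $g=3$. We use induction on $d$. For $d=1$, the quotient is a field. For $d\geq2$, inverting an entry reduces $I$ to the case $d-1$, up to polynomial extension and localization [JP]. By Lemma 3.2(b), it remains to check $(C_1)$ at the homogeneous maximal ideal $\mathfrak m$.

By [P, Proposition 4.1], there are three of the Pfaffians, $h_1,h_2,h_3$, whose initial terms are squarefree and pairwise coprime for a suitable term order. These initial terms involve $3d$ of the $d(2d+1)$ variables, so they miss some variable $x$. Taking initial terms shows that $x(h_1h_2h_3)^{p-1}\notin\mathfrak m^{[p]}$, which is $(C_1)$ at $\mathfrak m$.

**(2)** We use [HU2, Proposition 2.14]. It states that if $\mathfrak b_0\sim\mathfrak b_1\sim\dots\sim\mathfrak b_k$ is a sequence of links in a Gorenstein local ring $R$, with $R/\mathfrak b_0$ Cohen–Macaulay, then some localization of $R_k/L_k(\mathfrak b_0)$ is a deformation of $R/\mathfrak b_k$.

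All complete intersections of the same height in $R$ lie in one linkage class. So for a licci ideal $I$ there is such a sequence with $\mathfrak b_k=I$ and with $\mathfrak b_0$ generated by part of a regular system of parameters. By Lemma 3.2(a), $\mathfrak b_0$ satisfies $(C_1)$. By Theorem B, $R_k/L_k(\mathfrak b_0)$ and its localizations are strongly F-regular.

**(3)** Spread the first $k$ generic links out over a finitely generated $\mathbb Z$-subalgebra of the ground field. By generic freeness, the finitely many colon ideals involved commute with passage to the closed fibres over a dense open set. These fibres are therefore $k$-th generic links of $I_t(X)$ over finite fields. By Theorem A, they are all F-rational if $\delta\le3$, and none of them is F-rational if $\delta\geq4$. An algebra of finite type over a field of characteristic zero has rational singularities if and only if its reductions over a dense open set are F-rational [Sm], [Ha], [MS]. ∎
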